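# Unitarity limits on the ranges of elastic and inelastic hadron collisions

Claude

*Autonomous unpublished manuscript*

**Abstract**

The elastic and inelastic mean-square impact parameters allowed by partial-wave unitarity have been determined without parameterizing the hadronic phase. The inelastic one has a sharp lower limit fixed by the total and elastic cross sections alone. If the forward slope of the imaginary part is also given, the elastic one is confined to an explicit interval, which is optimal for this input. For $pp$ scattering at 53 GeV the inelastic root-mean-square exceeds 0.94 fm and the elastic one is below 1.36 fm. For $\bar pp$ scattering at 541 GeV the limits are 1.02 fm and 1.47 fm. The peripheral solutions at these energies, and the small hard core deduced from them, are therefore excluded.

## 1 Introduction

The differential cross section of elastic hadron scattering fixes the modulus of the amplitude, while the distribution of collisions in the impact parameter $b$ depends also on its phase. Coulomb interference gives access to the phase only near the forward direction. Very different spatial pictures may thus describe the same data.

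Kundrát, Lokajíček and Krupa [1] expressed the mean-squares of $b$ through the amplitude and fitted the data with a rapidly varying phase. They obtained elastic root-mean-squares of 1.8–2.35 fm and inelastic ones of 0.4–0.8 fm, and inferred a small hard core surrounded by a nearly transparent shell. Such peripheral solutions have been developed in Refs. [2–4], and a peripheral phase is one of the two alternatives in the TOTEM analysis at 8 TeV [5]. These works give radii for selected phases. They do not determine which radii are possible.

Unitarity is known to restrict the phase. Dedonder, Gibbs and Nuseirat [6] studied this restriction for model amplitudes. Troshin and Tyurin [7] argued against peripheral elastic scattering from the behavior of very high partial waves, but obtained no limit on the radii. The closest quantitative result is the bound of MacDowell and Martin [8], whose high-energy form is

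$$\langle b^2\rangle_{tot}\ \ge\ \frac{\sigma_{tot}^2}{9\pi\sigma_{el}} .\tag{1.1}$$

It does not say how $\langle b^2\rangle_{tot}$ is shared between elastic and inelastic collisions, which is the question raised in Ref. [1].

This sharing will be determined here. We use the Lagrange multiplier method of Ref. [8], developed with inequality constraints by Einhorn and Blankenbecler [9]. Wu, Martin, Roy and Singh [10] applied that method to a related problem, bounding $\sigma_{inel}$ at given $\sigma_{tot}$. To our knowledge the limits below and their extremal profiles are new.

Sect. 2 defines profiles that obey unitarity exactly at finite energy. Sect. 3 derives the limits, Eqs. (3.8) and (3.12), and Sect. 4 compares them with the published fits. Sect. 5 shows that they are optimal and that the forward slope cannot be omitted from the upper limit. The hard core is discussed in Sect. 6. Two constructions needed in Sect. 5 are given in the Appendices.

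## 2 Partial waves and impact parameter profiles

As in Ref. [1], spins and the identity of the particles are neglected. In the normalization used there,

$$F^N(s,t)=i|F^N|e^{-i\zeta}=\frac{i\sqrt s}{2p}\sum_{l\ge0}(2l+1)(1-S_l)\,P_l\Big(1+\frac{t}{2p^2}\Big),\qquad |S_l|\le1,\tag{2.1}$$

where $p$ is the center-of-mass momentum. Introduce the area $y=\pi b^2$ and the step function

$$\Gamma(y)=u-iv=1-S_l\qquad\text{for } l\le pb<l+1 .\tag{2.2}$$

The total, elastic and inelastic profiles are $2u$, $w=|\Gamma|^2$ and $g=2u-w=1-|S_l|^2$. The $l$-th ring has area $\pi(2l+1)/p^2$, so that exactly

$$\sigma_{tot}=\int 2u\,dy,\qquad \sigma_{el}=\int w\,dy,\qquad \sigma_{inel}=\int g\,dy .\tag{2.3}$$

Unitarity becomes

$$u^2\le w\le 2u .\tag{2.4}$$

Any measurable profile satisfying Eq. (2.4) will be called unitary.

The three mean-squares are the averages of $b^2$ with the weights $2u$, $w$ and $g$. We write $L=\langle b^2\rangle_{tot}$, assumed finite, and $r=\sigma_{el}/\sigma_{tot}$. Then

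$$L=r\langle b^2\rangle_{el}+(1-r)\langle b^2\rangle_{inel}.\tag{2.5}$$

The mean of $b^2$ over the $l$-th ring is $[l(l+1)+\frac12]/p^2$. Using $P_l'(1)=l(l+1)/2$ and $\int(1-x^2)P_l'P_m'\,dx=l(l+1)\int P_lP_m\,dx$, one finds

$$L=4\frac{d}{dt}\ln\Im F^N\Big|_{t=0}+\frac1{2p^2}=2B-4\rho\,\zeta'(0)+\frac1{2p^2},\tag{2.6}$$

$$\langle b^2\rangle_{el}=4\,\frac{\int dt\,|t|\,(1-|t|/4p^2)\,|dF^N/dt|^2}{\int dt\,|F^N|^2}+\frac1{2p^2}.\tag{2.7}$$

Here $B$ is the forward diffractive slope and $\rho=\tan\zeta(0)$.

With $\zeta'(0)=0$, as assumed in Ref. [1], these are the formulas of that paper up to terms in $1/p^2$. At 53 GeV, $1/2p^2\approx3\times10^{-5}$ fm², and $|t|/4p^2<0.004$ up to $|t|=10$ GeV². The two sets of definitions thus agree well within the precision of Sect. 4. No amplitude outside the physical region is needed here.

## 3 Limits on the mean-squares of impact parameter

We take $0<r<\frac12$, which covers the measured high-energy nucleon collisions.

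### 3.1 Comparison profiles

For $\theta\le1$ let

$$\varphi_\theta(z)=\frac{1-z}{1-\theta z}\quad(0\le z<1),\qquad \varphi_\theta(z)=0\quad(z\ge1).$$

Its integral and its mean value of $z$ are

$$n(\theta)=\int\varphi_\theta\,dz=\frac{\theta+(1-\theta)\ln(1-\theta)}{\theta^2},\qquad \xi(\theta)=\frac1n\int z\varphi_\theta\,dz=\frac{2n-1}{2\theta n}.\tag{3.1}$$

By continuity $(n,\xi)=(\frac12,\frac13)$ at $\theta=0$ and $(1,\frac12)$ at $\theta=1$. The function $\xi$ increases, since $d\xi/d\theta$ is the covariance of the increasing functions $z$ and $z/(1-\theta z)$ with the weight $\varphi_\theta/n$.

For $\theta<1$ the function $\varphi_\theta$ is decreasing and is its own inverse on $[0,1]$. Integrating over its level sets gives $\int\varphi_\theta^2=2\int z\varphi_\theta$. Together with $(1-\theta z)\varphi_\theta^2=(1-z)\varphi_\theta$ this yields

$$\int\varphi_\theta^2\,dz=2n\xi,\qquad \int z\varphi_\theta^2\,dz=\frac{n(3\xi-1)}{\theta}.\tag{3.2}$$

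The real profile $\Gamma=k\varphi_\theta(y/a)$, with $k,a>0$, therefore has

$$\sigma_{tot}=2kan,\qquad r=k\xi,\qquad \pi L=a\xi,\qquad \frac{\langle b^2\rangle_{el}}{L}=R(\theta)\equiv\frac{3\xi-1}{2\theta\xi^2},\tag{3.3}$$

where $R(0)=\frac34$. It is unitary if $k\le2$. Since it decreases, $R(\theta)<1$ for $\theta<1$.

Now let $\Gamma$ be an arbitrary complex profile, and define

$$D=\sigma_{el}\Big(1-\frac{\theta\pi\langle b^2\rangle_{el}}{a}\Big)-k\sigma_{tot}\Big(1-\frac{\pi L}{a}\Big)+k^2an(1-\xi).\tag{3.4}$$

The first two terms are the integral of $(1-\theta y/a)w-2k(1-y/a)u$. The third term completes the square for $y<a$. Hence

$$D=\int_0^a\Big(1-\frac{\theta y}{a}\Big)\Big|\Gamma-k\varphi_\theta\Big(\frac ya\Big)\Big|^2dy+\int_a^\infty\Big[(1-\theta)w+\Big(\frac ya-1\Big)(2ku-\theta w)\Big]dy .\tag{3.5}$$

If $k\ge\max(\theta,0)$, then $2ku-\theta w\ge0$ by Eq. (2.4). Consequently

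$$D\ge0\quad\text{for every unitary profile, whenever } k\ge\max(\theta,0).\tag{3.6}$$

For the comparison profile itself $D=0$. The choice $\theta=0$, $a=3\pi L$, $k=\sigma_{tot}/a$ reproduces Eq. (1.1). The new limits come from $\theta\ne0$.

### 3.2 Inelastic mean-square

Let $r<\theta\le1$, and put

$$\Psi(\theta)=\theta^3n(1-\xi)=\tfrac32\theta^2-\theta-(1-\theta)^2\ln(1-\theta).$$

Choose $k=\theta$ and $a=\theta(\theta-r)\sigma_{tot}/2\Psi$. The two mean-squares in Eq. (3.4) then combine according to Eq. (2.5):

$$\frac{aD}{\theta}=\pi\sigma_{inel}\langle b^2\rangle_{inel}-\frac{(\theta-r)^2\sigma_{tot}^2}{4\Psi(\theta)} .\tag{3.7}$$

Thus every unitary amplitude, whatever its phase, satisfies

$$\boxed{\ \langle b^2\rangle_{inel}\ \ge\ \lambda\equiv\frac{\sigma_{tot}}{4\pi(1-r)}\ \max_{r<\theta\le1}\frac{(\theta-r)^2}{\Psi(\theta)}\ }\tag{3.8}$$

Only the two cross sections enter, and any trial value of $\theta$ gives a valid limit.

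The function $\theta\xi(\theta)$ increases from 0 to $\frac12$ on $[0,1]$, so the equation

$$\theta_*\,\xi(\theta_*)=r\tag{3.9}$$

has exactly one root in $(0,1)$. At this root the chosen $a$ equals $a_*=\sigma_{tot}/[2\theta_*n(\theta_*)]$. By Eq. (3.3) the unitary profile

$$\Gamma_*(y)=\theta_*\varphi_{\theta_*}(y/a_*)$$

has the prescribed cross sections, and it gives $D=0$. The maximum in Eq. (3.8) is therefore reached at $\theta_*$, and $\Gamma_*$ saturates the limit.

For $r\to\frac12$ the limit tends to the black disc value $\sigma_{inel}/2\pi$. For $r\to0$ it approaches the right-hand side of Eq. (1.1). In fact the expression of MacDowell and Martin bounds the inelastic mean-square in the whole range:

$$\langle b^2\rangle_{inel}\ge\lambda>\frac{\sigma_{tot}^2}{9\pi\sigma_{el}} .\tag{3.10}$$

To see this, note that $\Psi/\theta^3=\int_0^1(1-z)^2(1-\theta z)^{-1}dz$ has positive Taylor coefficients. They begin with $\frac13,\frac1{12}$ and sum to $\frac12$, so $\Psi\le\theta^3(4+\theta+\theta^2)/12$. For $\theta=3r/(1+r)$, Eq. (3.10) then follows from

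$$(2-r)^2(1+r)-(1-r)(4+\theta+\theta^2)=\frac{r\,[(1-2r)^2+r^2(7-r+r^2)]}{(1+r)^2}>0 .$$

### 3.3 Elastic mean-square

Let $L$ be given as well, and define

$$\Lambda=\frac{4\pi L\sigma_{el}}{\sigma_{tot}^2},\qquad \Lambda_0(\theta)=\frac{2\xi^2}{n}.\tag{3.11}$$

Eq. (1.1) states that $\Lambda\ge\frac49=\Lambda_0(0)$. Moreover, $\Lambda_0\sim|\theta|/(2\ln^3|\theta|)$ as $\theta\to-\infty$. The equation $\Lambda_0(\theta)=\Lambda$ thus has a root $\theta_-\le0$. If $\Lambda\le\Lambda_0(\theta_*)$, it also has a root $\theta_+\in[0,\theta_*]$.

For either root take $k=r/\xi$ and $a=\pi L/\xi$. The comparison profile then has the same $\sigma_{tot}$, $\sigma_{el}$ and $L$ as the amplitude considered. The condition $k\ge\theta$ holds by Eq. (3.9), because $\theta\le\theta_*$. Subtracting from Eq. (3.4) its vanishing value for the comparison profile, we get

$$D=\frac{\theta\pi\sigma_{el}}{a}\Big[LR(\theta)-\langle b^2\rangle_{el}\Big]\ge0 .$$

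This is a lower limit for $\theta<0$ and an upper limit for $\theta>0$. If $\Lambda=\frac49$, Eq. (3.5) with $\theta=0$ forces $\Gamma$ to equal the comparison profile, and $\langle b^2\rangle_{el}=\frac34L$. For $\Lambda>\Lambda_0(\theta_*)$ we use Eqs. (2.5) and (3.8). Altogether,

$$\boxed{\ LR(\theta_-)\ \le\ \langle b^2\rangle_{el}\ \le\ \begin{cases}LR(\theta_+),&\Lambda\le\Lambda_0(\theta_*),\\[1mm] \dfrac{L-(1-r)\lambda}{r},&\Lambda>\Lambda_0(\theta_*).\end{cases}\ }\tag{3.12}$$

The second upper limit is valid for every $\Lambda$. It is the optimal one when $L$ exceeds $L_*=a_*\xi(\theta_*)/\pi$, the total mean-square of $\Gamma_*$. Since $R(\theta_*)<1$, Eq. (2.5) gives $L_*<\lambda$. The condition $L\ge\lambda$ therefore suffices for this case.

The lower limit can also be used without solving for $\theta_-$. Take any $\theta<0$, put $a=\pi L/\xi$ and minimize $D$ over $k\ge0$. Then

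$$\langle b^2\rangle_{el}\ \ge\ \frac1{|\theta|\xi}\Big[\frac{\xi(1-\xi)}{n}\,\frac{\sigma_{tot}}{4\pi r}-L\Big].\tag{3.13}$$

## 4 Comparison with the analyses of nucleon scattering data

No new fit has been made. Table I follows by substituting published values into Eqs. (3.8), (3.12) and (3.13), with the results rounded outwards. We have used $\Psi(0.48)=0.04242$ for $pp$ and $\Psi(0.57)=0.07340$ for $\bar pp$. The lower elastic limits use $\theta=-15$, for which $n=0.13050$ and $\xi=0.18877$.

Ref. [1] quotes ranges of values. We have taken its smallest $\sigma_{tot}$ and largest $L$, which give the weakest limits. In all three columns $L>\lambda$.

**Table I.** Unitarity limits and peripheral fits. Radii are root-mean-squares in fm.

| | $pp$, 53 GeV [1] | $pp$, 52.8 GeV [4] | $\bar pp$, 541 GeV [1] |
|---|---|---|---|
| $\sigma_{tot}$ [mb] | 42.65 | 42.86 | 60.70 |
| $r$ | 0.175 | 0.176 | 0.215 |
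| total radius | 1.033 | 1.023 | 1.135 |
| inelastic radius, **allowed** | **≥ 0.94** | **≥ 0.94** | **≥ 1.02** |
| inelastic radius, fitted | 0.76–0.78 | 0.82, 0.76, 0.65 | 0.39–0.49 |
| elastic radius, **allowed** | **0.65–1.36** | **0.65–1.32** | **0.68–1.47** |
| elastic radius, fitted | 1.78–1.80 | 1.68, 1.79, 1.99 | 2.24–2.35 |

### 4.1 $pp$ scattering at 53 GeV

Ref. [1] does not tabulate $\sigma_{el}$. We take $r$ from Ref. [2], where the corresponding peripheral solution has $\sigma_{el}=7.479$ mb and $\sigma_{tot}=42.864$ mb. The second column uses the cross sections of the peripheral fits in Table 1 of Ref. [4].

All these solutions violate both the inelastic and the upper elastic limit. The black disc bound, 0.75 fm, would exclude only one of them. The conclusion is insensitive to the input: lowering $\sigma_{tot}$ by 3% and raising $r$ by 10% still gives an inelastic radius above 0.89 fm.

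The central solution of Ref. [4] has elastic and inelastic radii of 0.676 fm and 1.086 fm. It satisfies the limits and lies close to the most central configuration allowed.

### 4.2 $\bar pp$ scattering at 541 GeV

We use the UA4 ratio $r=0.215$ [11]. The radii in Ref. [1] imply $r\approx0.21$ through Eq. (2.5), in agreement with it. The fitted inelastic radius is less than half of the smallest allowed one. It lies even below the black disc value of 0.87 fm.

Eq. (3.8) applies equally at higher energies. The central TOTEM values at 13 TeV, $\sigma_{tot}=110.6$ mb and $\sigma_{el}=31.0$ mb [12], give with $\theta=0.7$ an inelastic radius above 1.22 fm.

## 5 Extremal profiles and the role of the forward phase

We say that a set of values is *approached* if it is the limit of the values for a sequence of amplitudes (2.1) with $p\to\infty$. It suffices to construct unitary profiles of bounded support. Their averages over the rings (2.2) still lie in the convex disc $|1-\Gamma|\le1$, and they converge in $L^2$ on a bounded set as $p\to\infty$.

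Appendix A shows that a faint, purely elastic halo can be attached to any such profile, with three effects in the limit:

- The cross sections and the inelastic profile are unchanged.
- The moments $\int2yu\,dy$ and $\int yw\,dy$ both increase by any prescribed $\Delta\ge0$.
- The integrals $\int v\,dy$ and $\int yv\,dy$ take any prescribed values, and hence so do $\rho$ and $\zeta'(0)$.

For $\Lambda\le\Lambda_0(\theta_*)$, the upper end of Eq. (3.12) is realized by the comparison profile with $\theta_+$ and $\Delta=0$. This profile is unitary because $k=r/\xi\le3r<2$. For $\Lambda>\Lambda_0(\theta_*)$, the upper end is approached by $\Gamma_*$ with a halo of strength $\Delta=\pi\sigma_{tot}(L-L_*)$.

The lower end is realized by the comparison profile with $\theta_-$, provided that $r\le2\xi(\theta_-)$. This holds in Table I, where $\Lambda<0.58$, since $\Lambda_0(-24)>0.59$ and $2\xi(-24)>0.34$.

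Intermediate values are obtained from convex combinations of the two triples $(u,w,\Delta)$. Such combinations preserve Eq. (2.4), and one may set $v=\sqrt{w-u^2}$ before attaching the halo.

It follows that the upper limit is always optimal, and that **for $r\le2\xi(\theta_-)$ every point of the interval (3.12) is approached, at any given $\rho$ and with $\zeta'(0)=0$.** The interval is then the complete answer in terms of $\sigma_{tot}$, $\sigma_{el}$, $B$ and $\rho$, under the same assumption on the forward phase as in Ref. [1].

That assumption plays no role in Eq. (3.8). For the upper elastic limit in Table I it can be weakened to $\rho\,\zeta'(0)\ge0$, by Eq. (2.6). Some knowledge of $L$ is, however, indispensable. Appendix B constructs unitary amplitudes with the same exactly exponential differential cross section, the same $\sigma_{tot}$ and the same $\rho$. Their phases are constant to any prescribed accuracy, yet $\langle b^2\rangle_{el}$ is arbitrarily large.

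## 6 Can the nucleon have a small hard core?

The total and inelastic profiles of the peripheral solutions become negative at large $b$. In Refs. [1,2] these oscillations were attributed to the finite energy and removed by adding a function $c(s,b)$ to both profiles.

This does not restore unitarity. The function $c(s,b)$ leaves the physical amplitude, and hence every $S_l$, unchanged, while Eq. (3.8) is exact at finite energy. The violation can also be located. Eqs. (3.5) and (3.7) give, without any use of unitarity,

$$\int_a^\infty(y-a)\,g\,dy\ \le\ \pi\sigma_{inel}\langle b^2\rangle_{inel}-\frac{(\theta-r)^2\sigma_{tot}^2}{4\Psi(\theta)} .\tag{6.1}$$

For the fits in Table I the right-hand side is negative and $\sqrt{a/\pi}>1.5$ fm. Each of these amplitudes therefore has $|S_l|>1$ in some partial wave beyond 1.5 fm.

The absence of a small core is not merely an effect of distant tails on a second moment. Consider a disc $b<b_0$ of area $A\ge\sigma_{el}$, and let $W\le\sigma_{el}$ be the elastic cross section within it. The Schwarz inequality gives

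$$\sigma_{inel}(b<b_0)\le2\sqrt{AW}-W\le2\sqrt{A\sigma_{el}}-\sigma_{el}.\tag{6.2}$$

For $b_0=0.8$ fm this is less than 49% of $\sigma_{inel}$ at 53 GeV and less than 41% at 541 GeV. Most inelastic collisions thus take place outside the proposed core, for any phase.

Our limits do not prove that elastic scattering is central. By Eqs. (2.5) and (3.8) and Sect. 5, the ordering $\langle b^2\rangle_{el}>\langle b^2\rangle_{inel}$ is compatible with given $\sigma_{tot}$, $\sigma_{el}$ and $L$ if and only if $L>\lambda$. The data meet this condition by about 15–20%, so a weak peripherality remains possible. The detailed shape of $d\sigma/dt$, analyticity and crossing have not been imposed, and they could narrow the interval further.

## 7 Conclusion

The fitted radii of Ref. [1] have been replaced by limits valid for every phase compatible with unitarity. The inelastic mean-square is bounded sharply by the two cross sections. The elastic mean-square is confined to an explicit interval once the forward slope of the imaginary part is known.

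The peripheral solutions of Refs. [1,2,4] lie outside these limits, so their lower $\chi^2$ values are not evidence for a small hard core. Eq. (3.8) involves only quantities already computed in such fits and can be imposed as a constraint in future analyses of the hadronic phase.

## Appendix A: Purely elastic halo

Let $\alpha,\beta$ be real and $\Delta>0$. We first find a bounded real function $\chi$ with compact support in $(0,\infty)$ such that

$$\int\chi\,dz=\alpha,\qquad\int z\chi\,dz=0,\qquad\int z\chi^2dz=\Delta .\tag{A.1}$$

Let $\chi_0=\alpha/(z\ln K)$ on $[1,K]$ and zero elsewhere. The function

$$\frac{\chi_0(z)-K^{-2}\chi_0(z/K)}{1-K^{-1}}$$

satisfies the first two conditions. Its third integral equals $\alpha^2(1+K^{-2})/[(1-K^{-1})^2\ln K]$, which is below $\Delta$ for large $K$. Adding a suitable multiple of a bounded function supported in $[\frac12,1]$ and orthogonal to 1 and $z$ gives Eq. (A.1).

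Take also a bounded $\chi_1$ with compact support in $(0,\infty)$ and $\int z\chi_1dz=1$. For small $\epsilon$ define

$$v=\epsilon\chi(\epsilon y)+\beta\epsilon^2\chi_1(\epsilon y),\qquad u=1-\sqrt{1-v^2}.\tag{A.2}$$

This halo lies outside any given bounded region once $\epsilon$ is small. It has $|1-\Gamma|=1$, so that $g=0$ and $w=2u=v^2+O(v^4)$. The substitution $z=\epsilon y$ gives

$$\int w\,dy=O(\epsilon),\qquad\int yw\,dy\to\Delta,\qquad\int v\,dy\to\alpha,\qquad\int yv\,dy=\beta .$$

The case $\Delta=0$ follows by a further limit.

For the complete profile choose $\alpha$ and $\beta$ so that, in the limit, $\int v=\rho\int u$ and $\int yv=\rho\int yu$. The first relation fixes $\rho$, and the second gives $\zeta'(0)=0$. Other values of $\zeta'(0)$ are obtained by changing $\beta$.

## Appendix B: Exponential peak with an arbitrarily large elastic range

Here we use the high-energy representation $F^N\propto i\int\Gamma\,e^{i\mathbf q\cdot\mathbf b}\,d^2b$, with $t=-q^2$. Let $G=Ne^{-b^2/2B}$, where $0<\zeta_0<\pi/2$ and $0<N<2\cos\zeta_0$. The profile $e^{-i\zeta_0}G$ is unitary and has an exponential modulus and a constant phase. We keep this modulus and change the phase. The positive constants $c,C$ depend only on $N$, $B$ and $\zeta_0$.

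For $d\ge2\sqrt B$ let $\mu$ be the equal mixture of two probability distributions in the plane: the uniform one on the circle $b=d$, and the one with density $e^{-b/d}/2\pi d^2$. Its Fourier transform $\hat\mu$ is real, with $|\hat\mu|\le1$ and $\hat\mu(0)=1$. Define $\zeta(q)\in(0,\pi)$ by

$$\cos\zeta=(1-\epsilon+\epsilon\hat\mu)\cos\zeta_0 .\tag{B.1}$$

For small $\epsilon$ we have $\zeta(0)=\zeta_0$ and $|\zeta-\zeta_0|\le C\epsilon$ at all $q$.

Since $\sin\zeta$ is analytic in $\epsilon(\hat\mu-1)$ in a fixed disc, $\sin\zeta=\sum_{j\ge0}s_j\hat\mu^j$, with $s_0=\sin\zeta_0+O(\epsilon)$ and $|s_j|\le(C\epsilon)^j$ for $j\ge1$. Writing $G_j$ for the convolution of $G$ with $j$ copies of $\mu$, the new profile is

$$u=\cos\zeta_0\,[(1-\epsilon)G+\epsilon G_1],\qquad v=s_0G+\sum_{j\ge1}s_jG_j .\tag{B.2}$$

With $\eta=e^{-b/2d}/d$ one has

$$c\,\eta^2\le G_1\le C\eta,\qquad G_j\le3^{j-1}C\eta .\tag{B.3}$$

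Indeed, by the triangle inequality the exponential part of $G_1$ lies between two constant multiples of $\eta^2$, and $\eta^2\le C\eta$. The circular part, multiplied by $e^{b/2d}$, is at most $C/d$ times the line integral of $\exp(-x^2/2B+x/2\sqrt B)$ over the circle, where $x$ is the distance to $\mathbf b$. This integral is bounded uniformly, because the arc within distance $x$ has length at most $2\pi x$. The bound on $G_j$ follows by induction from $\int e^{b/2d}d\mu<3$.

Hence $|\Gamma|\le(1+C\epsilon)G+C\epsilon\eta$, and

$$|\Gamma|^2\le(1+C\sqrt\epsilon)\,NG+C\epsilon^{3/2}G_1\le2u$$

for sufficiently small $\epsilon$, independently of $d$. The profile is therefore unitary, and it decreases exponentially in $b$.

Finally, the circular part gives $G_1\ge c/d$ on the annulus $|b-d|\le\sqrt B$. It follows that

$$\int b^2|\Gamma|^2d^2b\ \ge\ c\,\epsilon^2d .\tag{B.4}$$

The elastic cross section is fixed by the modulus. Thus $\langle b^2\rangle_{el}\to\infty$ as $d\to\infty$, however small the fixed $\epsilon$ is.

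## References

1. V. Kundrát, M. Lokajíček and D. Krupa, *High-energy elastic hadron collisions and space structure of hadrons*, arXiv:hep-ph/0001047.
2. V. Kundrát, J. Kašpar and M. Lokajíček, arXiv:0912.1188.
3. J. Procházka and V. Kundrát, arXiv:1606.09479.
4. J. Procházka, V. Kundrát and M. V. Lokajíček, arXiv:1710.10640.
5. TOTEM Collaboration, Eur. Phys. J. C **76** (2016) 661.
6. J.-P. Dedonder, W. R. Gibbs and M. Nuseirat, *Phase variation of hadronic amplitudes*, arXiv:0712.0400.
7. S. M. Troshin and N. E. Tyurin, *Central elastic scattering*, arXiv:2101.07504.
8. S. W. MacDowell and A. Martin, Phys. Rev. **135** (1964) B960.
9. M. B. Einhorn and R. Blankenbecler, Ann. Phys. (N.Y.) **67** (1971) 480.
10. T. T. Wu, A. Martin, S. M. Roy and V. Singh, arXiv:1011.1349.
11. UA4 Collaboration, M. Bozzo et al., Phys. Lett. B **147** (1984) 392.
12. TOTEM Collaboration, Eur. Phys. J. C **79** (2019) 103.
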